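\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmS}{Theorem S}
\newtheorem*{thmAG}{Theorem AG}
\newtheorem*{thmACL}{Theorem ACL}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mS}{\mathscr{S}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\mU}{\mathscr{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\wt}{\operatorname{wt}}

\title[Schur-type partitions with marked parts]{Andrews--Gordon type series for Schur-type partitions with marked parts}
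\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews, Chern and Li found series of Andrews--Gordon type for Schur's partitions with the even parts marked. We extend their identities to partitions with minimal difference $d$, prescribed bounds on runs of difference $d$, and any lower bound on the parts. We then determine, for each such family, all periodic markings of the parts that admit a series of Andrews--Gordon type. For every other periodic marking, the generating function satisfies no linear $q$-difference equation in the marking variable. In particular, a periodic set of parts can be marked in Schur's partitions if and only if it is a union of residue classes modulo $2$ or modulo $3$.
\end{abstract}

\keywords{Schur's partition theorem, Andrews--Gordon type series, generating function, $q$-difference equation}
\subjclass[2010]{11P84, 05A17, 39A13}

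\maketitle

\section{Introduction}

Let $\mS$ be the set of partitions whose parts differ by at least $3$ and include no two consecutive multiples of $3$. Interest in this set goes back to a theorem of Schur \cite{Sch}.

\begin{thmS}
There are as many partitions of $n$ in $\mS$ as there are partitions of $n$ into parts congruent to $\pm1$ modulo $6$.
\end{thmS}

\noindent Glei{\ss}berg \cite{Gle} refined this result by counting the multiples of $3$ twice among the parts. Andrews \cite{And} refined Alladi's version of it by counting the even parts twice. Each statistic has a trivariate generating function. Write $|\lambda|$ for the size of $\lambda$, $\sharp(\lambda)$ for its number of parts, and $\sharp_{a,M}(\lambda)$ for its number of parts congruent to $a$ modulo $M$, and put $(A;q)_n:=\prod_{i=0}^{n-1}(1-Aq^i)$. The first generating function is due to Alladi and Gordon \cite{AG}, with companions by Chern \cite{Che}.

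\begin{thmAG}
We have
\begin{align*}
\sum_{\lambda\in\mS}x^{\sharp(\lambda)}y^{\sharp_{0,3}(\lambda)}q^{|\lambda|}
&=\sum_{n_1,n_2,n_3\ge0}\frac{x^{n_1+n_2+n_3}y^{n_3}}{(q^3;q^3)_{n_1}(q^3;q^3)_{n_2}(q^3;q^3)_{n_3}}\\
&\qquad\times q^{3\binom{n_1+n_2+n_3}{2}+3\binom{n_3}{2}+n_1+2n_2+3n_3}.
\end{align*}
\end{thmAG}

\noindent The second was obtained by Andrews, Chern and Li \cite{ACL}, using linked partition ideals and computer algebra.

\begin{thmACL}
If $(s;\beta_1,\beta_2,\beta_3)$ is $(1;1,2,9)$, $(2;3,2,9)$ or $(4;5,4,15)$, then
\begin{align*}
&\sum_{\substack{\lambda\in\mS\\ \textup{all parts}\,\ge s}}x^{\sharp(\lambda)}y^{\sharp_{0,2}(\lambda)}q^{|\lambda|}
=\sum_{n_1,n_2,n_3\ge0}\frac{(-1)^{n_3}x^{n_1+n_2+2n_3}y^{n_2+n_3}}{(q^2;q^2)_{n_1}(q^2;q^2)_{n_2}(q^6;q^6)_{n_3}}\\
&\qquad\times q^{4\binom{n_1}{2}+4\binom{n_2}{2}+18\binom{n_3}{2}+2n_1n_2+6n_2n_3+6n_3n_1+\beta_1n_1+\beta_2n_2+\beta_3n_3}.
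\end{align*}
\end{thmACL}

Other multiple series for $\mS$ are known. Andrews, Bringmann and Mahlburg \cite{ABM} gave a double series for the case $y=1$. Kur\c{s}ung\"oz \cite{Kur} gave series with positive terms, including refinements by residues modulo $2$ and modulo $3$. For later work on Andrews' refinement, see \cite{Ala,AA}. Only the moduli $2$ and $3$ are marked in these results on $\mS$. Our purpose is to explain why the modulus $2$ works, and to find all the moduli that do, for a general class of difference conditions.

By an \emph{Andrews--Gordon type series} we mean a series
\begin{equation}\label{eq:AG}
\sum_{\bn=(n_1,\ldots,n_r)\ge0}\frac{(-1)^{L_1(\bn)}q^{Q(\bn)+L_2(\bn)}x^{L_3(\bn)}y^{L_4(\bn)}}{(q^{A_1};q^{A_1})_{n_1}\cdots(q^{A_r};q^{A_r})_{n_r}},
\end{equation}
where the $A_i$ are positive integers, the $L_i$ are linear forms, $Q$ is a quadratic form, all exponents are integers, and $L_3(\bn)\ge0$. We call it \emph{strict} if every coefficient of $L_3$ is positive, as in the theorems above. Otherwise we require, for convergence, that $Q+L\to+\infty$ along each level set of $L_3$ for every linear form $L$.

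Let $d,s\ge1$, and let $k=(k_n)_{n\in\bZ}$ be a sequence in $\{1,2,\ldots\}\cup\{\infty\}$ with $k_{n+d}=k_n$. We denote by $\mS(d,k;s)$ the set of partitions whose parts are at least $s$, differ by at least $d$, and include no run
\[
n,\ n+d,\ \ldots,\ n+(k_n-1)d\qquad(k_n<\infty).
\]
Schur's set $\mS$ has $d=3$ and $s=1$, with $k_n=2$ for $3\mid n$ and $k_n=\infty$ otherwise. The Rogers--Ramanujan and G\"ollnitz--Gordon conditions are also of this kind.

\begin{theorem}\label{th:sum}
Let $m\ge1$. Suppose that $d\equiv\delta\pmod m$ with $\delta\in\{0,1\}$, and that $m\mid dk_n$ whenever $k_n<\infty$. Let $x_n$ be indeterminates depending only on $n$ modulo $m$, and put
\[
I:=\{s,\ldots,s+m-1\},\qquad J:=\{j: s\le j<s+d,\ k_j<\infty\},
\]
and $X_j:=x_jx_{j+d}\cdots x_{j+(k_j-1)d}$. Then
\begin{align}\label{eq:sum}
\sum_{\lambda\in\mS(d,k;s)}q^{|\lambda|}\prod_i x_{\lambda_i}
&=\sum_{\substack{a_i\ge0\ (i\in I)\\ b_j\ge0\ (j\in J)}}q^{d\binom{A+B}{2}-\delta\binom A2}
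\prod_{i\in I}\frac{x_i^{a_i}q^{\delta m\binom{a_i}{2}+ia_i}}{(q^m;q^m)_{a_i}}\notag\\
&\qquad\times\prod_{j\in J}\frac{(-X_j)^{b_j}q^{dk_j\binom{b_j}{2}+jk_jb_j}}{(q^{dk_j};q^{dk_j})_{b_j}},
\end{align}
where $A=\sum_{i\in I}a_i$ and $B=\sum_{j\in J}k_jb_j$.
\end{theorem}

For Schur's conditions with $m=2$ and $s=1,2,4$, this is Theorem ACL. Our main result is a converse to Theorem \ref{th:sum}. A \emph{weight} is a sequence of integers $t=(t_n)_{n\in\bZ}$, and we attach to it the series
\begin{equation}\label{eq:F}
F_s(x,y):=\sum_{\lambda\in\mS(d,k;s)}x^{\sharp(\lambda)}y^{\sum_i t_{\lambda_i}}q^{|\lambda|}.
\end{equation}
Let $\cP:=\{n\in\bZ:k_n\ge2\}$, which we assume to be nonempty. All parts lie in $\cP$. We call $(d,k)$ \emph{reduced} unless $\cP$ is a single residue class modulo some $e>1$, or $k_n=2$ for all $n$. These two cases only repeat other families. In the first, an affine change of the parts gives a family with difference $d/e$ and $\cP=\bZ$. The second is the family with difference $d+1$ and all $k_n=\infty$.

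\begin{theorem}\label{th:class}
Let $(d,k)$ be reduced, let $s\ge1$, and let $t$ be a periodic weight. The following are equivalent.
\begin{enumerate}
\item[(i)] $F_s$ is an Andrews--Gordon type series.
\item[(ii)] $F=F_s$ satisfies an equation
\begin{equation}\label{eq:qdiff}
\sum_{j=0}^{D}c_j(x,y,q)F(x,q^jy)=0
\end{equation}
with polynomials $c_j$ that are not all zero.
\item[(iii)] Either $t_{n+d}=t_n$ for all $n\in\cP$, or $t$ has a period that divides $d-1$ and every finite $k_n$.
\end{enumerate}
\end{theorem}

Taking for $t$ the indicator of the multiples of $m$, we see that the hypothesis on $m$ in Theorem \ref{th:sum} is necessary whenever $(d,k)$ is reduced and $\cP=\bZ$. We can also drop periodicity and allow linear combinations.

\begin{theorem}\label{th:bounded}
Let $(d,k)$ be reduced, let $s\ge1$, and let $t$ be a bounded weight. Then $F_s$ is a finite $\bC(x,y,q)$-linear combination of strict Andrews--Gordon type series if and only if $t$ agrees, at all sufficiently large $n\in\cP$, with a periodic weight satisfying \textup{(iii)}.
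\end{theorem}

For Schur's set, (iii) says that $t$ has period $3$ or period $2$. So the two theorems have the following special case.

\begin{corollary}
Let $T$ be a set of positive integers, let $\sharp_T(\lambda)$ count the parts of $\lambda$ in $T$, and put $F_T:=\sum_{\lambda\in\mS}x^{\sharp(\lambda)}y^{\sharp_T(\lambda)}q^{|\lambda|}$.
\begin{enumerate}
\item[(a)] For periodic $T$, the series $F_T$ is of Andrews--Gordon type if and only if $T$ is a union of residue classes modulo $2$ or a union of residue classes modulo $3$. In particular, $\sharp_{a,M}$ admits such a series if and only if $M\le3$.
\item[(b)] For arbitrary $T$, the series $F_T$ is a finite $\bC(x,y,q)$-linear combination of strict Andrews--Gordon type series if and only if $T$ differs from one of these unions by a finite set.
\end{enumerate}
\end{corollary}

Theorem \ref{th:sum} is proved combinatorially in Section \ref{sec:sum}, and Section \ref{sec:qdiff} shows that (i) implies (ii). The hard implication is from (ii) to (iii). In Section \ref{sec:matrix} we deduce from (ii) that certain quotients of generating functions become polynomials at $y=q^N$. In Section \ref{sec:expand} we expand these quotients about $q=1$, and in Section \ref{sec:proof} we read off (iii) from the first terms of the expansion. Section \ref{sec:conclusion} records two remaining questions.

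\section{Proof of Theorem \ref{th:sum}}\label{sec:sum}

We first subtract a staircase. This device was applied to unmarked partitions in \cite{ABM} and, for $d=1$, in \cite{BMN}. Parts are written in increasing order.

For $s\in\bZ$, let $\mU_s$ be the set of finite weakly increasing sequences of integers that are at least $s$. Let $\mM_s\subseteq\mU_s$ consist of those in which each $n$ occurs fewer than $k_n$ times. For $s\ge1$, the rule
\begin{equation}\label{eq:stair}
\lambda_i=\mu_i+(i-1)d
\end{equation}
is a bijection from $\mM_s$ to $\mS(d,k;s)$, because it turns equal entries into runs of difference $d$ and preserves residues modulo $d$. For $\mu\in\mU_s$, put
\[
\wt(\mu):=q^{|\mu|}\prod_i x_{\mu_i+(i-1)d}.
\]
The left side of \eqref{eq:sum} is obtained from $\sum_{\mu\in\mM_s}\wt(\mu)$ on multiplying the terms of total degree $\ell$ in the $x_n$ by $q^{d\binom\ell2}$.

Suppose that $k_n<\infty$, and insert $k_n$ copies of $n$ into $\mu\in\mU_s$. The subscripts contributed by the later entries increase by $dk_n$, which is a multiple of $m$, so their variables do not change. The new entries contribute $X_{n+cd}\,q^{nk_n}$ for some $c\ge0$. Also $X_{n+d}=X_n$, since $x_{n+dk_n}=x_n$. Hence the insertion multiplies $\wt(\mu)$ by $X_nq^{nk_n}$, whatever $\mu$ is. Each element of $\mU_s$ arises from a unique element of $\mM_s$ by a unique multiset of insertions, as in Glaisher's classical argument. Therefore
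\begin{equation}\label{eq:glaisher}
\sum_{\mu\in\mM_s}\wt(\mu)=\prod_{j\in J}(X_jq^{jk_j};q^{dk_j})_\infty\sum_{\mu\in\mU_s}\wt(\mu).
\end{equation}

Now put $\nu_i:=\mu_i+(i-1)\delta$, so that $\nu_i\equiv\mu_i+(i-1)d\pmod m$. As $\mu$ runs over $\mU_s$, the sequence $\nu$ runs over the partitions with parts at least $s$ if $\delta=0$, and over those with distinct parts if $\delta=1$. Sorting the parts of $\nu$ by their residues modulo $m$ gives
\[
\sum_{\mu\in\mU_s}\wt(\mu)=\sum_{a_i\ge0\ (i\in I)}q^{-\delta\binom A2}\prod_{i\in I}\frac{x_i^{a_i}q^{\delta m\binom{a_i}{2}+ia_i}}{(q^m;q^m)_{a_i}}.
\]
Expand the products in \eqref{eq:glaisher} by Euler's identity $(z;q)_\infty=\sum_{b\ge0}(-z)^bq^{\binom b2}/(q;q)_b$. The general term then has degree $A+B$ in the $x_n$, and \eqref{eq:sum} follows. \qed

\section{A $q$-difference equation}\label{sec:qdiff}

A series $F$ satisfies an equation \eqref{eq:qdiff} exactly when the series $F(x,q^jy)$, $j\ge0$, span a finite-dimensional space over $\bC(x,y,q)$. This property passes to finite linear combinations. The proof of the next lemma is the counting argument of Sister Celine, as developed by Wilf and Zeilberger \cite{WZ}.

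\begin{lemma}\label{le:WZ}
Every finite $\bC(x,y,q)$-linear combination of Andrews--Gordon type series satisfies an equation \eqref{eq:qdiff}.
\end{lemma}

\begin{proof}
It is enough to treat one series \eqref{eq:AG}. Let $C(\bn)$ be its summand at $x=y=1$, and put
\[
H_j:=\sum_{\bn\ge0}C(\bn)q^{jL_4(\bn)}\bz^{\bn},\qquad \bz=(z_1,\ldots,z_r).
\]
Let $\ba\in\{0,\ldots,D\}^r$ and $0\le j\le D$. For every $\bn\ge0$, the coefficient of $\bz^\bn$ in $\bz^\ba H_j$ is $C(\bn)$ times
\[
(-1)^{L_1(\ba)}q^{Q(\bn-\ba)-Q(\bn)-L_2(\ba)+jL_4(\bn-\ba)}\prod_{i=1}^r(q^{A_in_i};q^{-A_i})_{a_i}.
\]
This is a Laurent polynomial in $q^{n_1},\ldots,q^{n_r}$ over $\bC(q)$, with exponents of size $O(D)$. We have $(D+1)^{r+1}$ such polynomials in a space of dimension $O(D^r)$. For large $D$ there is thus a nontrivial relation $\sum_jc_j(\bz)H_j=0$ with $c_j\in\bC(q)[\bz]$.

Substitute $\bz^\bn\mapsto\xi_1^{n_1}\cdots\xi_r^{n_r}x^{L_3(\bn)}y^{L_4(\bn)}$, where the $\xi_i$ are new variables. We get a nontrivial relation in the integral domain $\bC[\xi_1,\ldots,\xi_r,y^{\pm1}]((q))[[x]]$. For $i=1,\ldots,r$ in turn, divide by the highest power of $\xi_i-1$ common to the coefficients $c_j$, and then set $\xi_i=1$. The relation stays nontrivial, and clearing denominators gives \eqref{eq:qdiff}.
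\end{proof}

\section{A matrix equation and its polynomial solutions}\label{sec:matrix}

Let $\bK:=\bC(y,q)$. We shall work with a property slightly weaker than (ii).

\begin{definition}
A periodic weight is \emph{tame} if some nonzero finite $\bK[x]$-linear combination of the series $F_1,F_2,\ldots$ in \eqref{eq:F} satisfies an equation \eqref{eq:qdiff}.
\end{definition}

Fix a weight $t$ with period $m$. For any sequence $(f_n)$ with period $dm$, write
\[
\bar f_n:=\frac1m\sum_{a=0}^{m-1}f_{n+ad},
\]
so that $\bar f$ has period $d$. If $t$ is tame, then so is $et$ for each positive integer $e$. Indeed, if $F$ satisfies \eqref{eq:qdiff}, the series $F(x,q^{ej}y)$ are linearly dependent, and we may replace $y$ by $y^e$. Condition (iii) is not affected by this scaling. After multiplying $t$ by $dm$, we may therefore assume that
\begin{equation}\label{eq:norm}
\bar t_n\in d\bZ\qquad\text{for all }n.
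\end{equation}
This assumption is in force until the end of Section \ref{sec:tame}.

\subsection{The matrix equation}

Put $\phi_n(x):=\sum_{0\le i<k_n}x^i$, which is $1/(1-x)$ if $k_n=\infty$. For $n\in\bZ$, define
\begin{align*}
G_n(x)&:=\sum_{\mu\in\mM_n}\prod_i xy^{t_{\mu_i+(i-1)d}}q^{\mu_i-n},\\
E_n(x)&:=\prod_{i\ge0}\phi_{n+i}(q^ixy^{\bar t_{n+i}}).
\end{align*}
Thus $E_n$ is the series $G_n$ formed with $\bar t$ in place of $t$. We have $G_{n+dm}=G_n$ and $E_{n+d}=E_n$. If $n$ occurs exactly $i$ times in $\mu\in\mM_n$, delete these entries and add $id$ to the others. This gives
\begin{equation}\label{eq:G}
G_n(x)=\sum_{0\le i<k_n}x^iy^{t_n+t_{n+d}+\cdots+t_{n+(i-1)d}}\,G_{n+id+1}(qx).
\end{equation}
For $\ell\ge1$, this expresses $[x^\ell]G_n-q^\ell[x^\ell]G_{n+1}$ through lower coefficients. By periodicity and induction, $G_n\in\bC(q)[y^{\pm1}][[x]]$.

Let $\mathbf G_n$ be the column vector $(G_{n+ad})_{a\in\bZ/m\bZ}$. Let $K_n$ be the $m\times m$ matrix whose only nonzero entries are $y^{t_{n+ad}}$ in the positions $(a,a+1)$. Then
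\begin{equation}\label{eq:matrix}
\mathbf G_n(x)=\phi_n(xK_n)\,\mathbf G_{n+1}(qx),\qquad K_n^m=y^{m\bar t_n}\,\mathrm{Id}.
\end{equation}

Let $\bF:=\bK(x^m)$. The matrices whose $(a,b)$ entry lies in $x^{b-a}\bF$ for all $a,b$ form a finite-dimensional $\bF$-algebra. It contains $\phi_n(q^nxK_n)$, and hence also the inverse of this matrix. So for $n\ge0$ we have
\begin{equation}\label{eq:Mn}
\mathbf G_n(q^nx)=M^{(n)}(x)\,\mathbf G_0(x),
\end{equation}
where $M^{(n)}$ lies in the algebra and $M^{(n)}(0)=\mathrm{Id}$. With $M:=M^{(d)}$, the series $H_a=G_{ad}$ therefore solve
\begin{equation}\label{eq:system}
H_{a+1}(q^dx)=\sum_{b\in\bZ/m\bZ}M_{ab}(x)H_b(x)\qquad(a\in\bZ/m\bZ).
\end{equation}

\begin{lemma}\label{le:unique}
Every solution of \eqref{eq:system} in $\bK((x))^m$ is a $\bK$-multiple of $\mathbf G_0$.
\end{lemma}

\begin{proof}
Let $(v_a)x^\ell$ be the lowest term of a nonzero solution. Then $q^{d\ell}v_{a+1}=v_a$ for all $a$, so $\ell=0$ and the $v_a$ are equal. Subtracting $v_0\mathbf G_0$ leaves a solution that vanishes at $x=0$, and by the same argument it is zero.
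\end{proof}

\subsection{Shifting the marking variable}

Difference relations in a parameter are known to be governed by isomonodromy; see \cite{OW,DHR}. We prove directly the instance of this principle that we need. On $\bK((x))$, let $\tau$ be the substitution $y\mapsto qy$, and let
\[
(\cD f)(x):=x^{-1}f(q^dx).
\]
These operators commute, and both are bijective and semilinear over $\bF$. Put
\[
e_a:=x^aG_{ad}(x),\qquad V:=\bF e_0+\cdots+\bF e_{m-1},
\]
and note that $e_{a+m}=x^me_a$.

\begin{lemma}\label{le:iso}
If $t$ is tame, then $\tau^NV=V$ for infinitely many positive integers $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:system},
\begin{equation}\label{eq:De}
\cD e_{a+1}=q^{d(a+1)}\sum_{b=0}^{m-1}x^{a-b}M_{ab}\,e_b,\qquad x^{a-b}M_{ab}\in\bF.
\end{equation}
Hence $\cD V\subseteq V$, and equality holds by dimension. If $0\ne f\in V$, then the orders in $x$ of $f,\cD f,\ldots,\cD^{m-1}f$ are distinct modulo $m$. These series are therefore independent over $\bF$, and they span $V$. So $V$ is a simple module over the ring of operators generated by $\bF$ and $\cD^{\pm1}$. The same is true of each $\tau^jV$.

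Let $\cB$ be the operator that multiplies the coefficient of $x^\ell$ by $q^{d\binom\ell2}$. It commutes with $\tau$, and a check on monomials gives
\[
x\,\cB f=q^d\,\cB\cD^{-1}f.
\]
Thus $\cB\tau^jV$ is closed under multiplication by $\bK[x]$. By \eqref{eq:stair} we have $F_s=\cB(G_s(q^sx))$, and $G_s(q^sx)\in V$ by \eqref{eq:Mn}. Tameness now provides a nonzero $F\in\cB V$ and a relation $\sum_jc_j\tau^jF=0$. Its $j$th term lies in $\cB\tau^jV$, and not all terms vanish. So the sum of the modules $\tau^jV$ is not direct.

A sum of pairwise nonisomorphic simple submodules is direct. Hence two of the $\tau^jV$ are isomorphic, and conjugating by a power of $\tau$ gives an isomorphism $\iota\colon V\to\tau^NV$ with $N\ge1$. Applying $\iota$ to \eqref{eq:De} shows that the series $H_a=x^{-a}\iota(e_a)$ solve \eqref{eq:system}. By Lemma \ref{le:unique}, $\iota$ is multiplication by an element of $\bK$. Therefore $\tau^NV=V$, and the same holds for all multiples of $N$.
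\end{proof}

\begin{theorem}\label{th:poly}
If $t$ is tame, then for infinitely many positive integers $N$, all the quotients
\[
p_n(x):=\frac{G_n(x)}{E_n(x)}\bigg|_{y=q^N}\qquad(n\in\bZ)
\]
are polynomials in $x$ over $\bC(q)$.
\end{theorem}

\begin{proof}
Take $N$ as in Lemma \ref{le:iso}, and fix $0\le a<m$. There is a relation
\[
c\,\tau^Ne_a=\sum_{b=0}^{m-1}c_be_b
\]
with $c,c_b\in\bC(q)[x^m,y]$ not all divisible by $y-1$. At $y=1$ its right side equals $E_0\sum_bc_bx^b$. If $c$ vanished at $y=1$, then so would every $c_b$, which is excluded. Hence $G_{ad}|_{y=q^N}$ is a rational multiple of $E_0|_{y=1}$. By \eqref{eq:norm}, the products $E_0|_{y=q^N}$ and $E_0|_{y=1}$ differ in only finitely many factors. So $p_{ad}$ is rational.

From now on $y=q^N$. By \eqref{eq:matrix}, the vectors $\mathbf p_n:=(p_{n+ad})_a$ satisfy
\[
\mathbf p_n(x)=U_n(x)\,\mathbf p_{n+1}(qx),\qquad U_n(x):=\frac{\phi_n(xK_n)}{\phi_n(xq^{N\bar t_n})}.
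\]
Thus all of them are rational, and they have no pole at $0$. We follow the other poles along $q$-orbits, as in Abramov's method \cite{Abr}. Fix $\alpha\ne0$ in an algebraic closure of $\bC(q)$, and let
\[
Z:=\{n\in\bZ:\mathbf p_n\text{ has a pole at }\alpha q^n\}.
\]
This set is finite, since $\mathbf p_{n+dm}=\mathbf p_n$.

The zeros and poles of $\phi_n$ are roots of unity, and so are the eigenvalues of $q^{-N\bar t_n}K_n$. Hence $U_n$ is regular and invertible at $\alpha q^n$ unless $\alpha q^{n+N\bar t_n}$ is a root of unity. By \eqref{eq:norm}, the map $n\mapsto n+N\bar t_n$ translates each residue class modulo $d$ into itself, so it is injective. The exception therefore occurs for at most one $n$. For every other $n$, we have $n\in Z$ if and only if $n+1\in Z$. But for a nonempty finite set this equivalence fails at both $\min Z-1$ and $\max Z$. So $Z$ is empty for every $\alpha$, and the $p_n$ are polynomials.
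\end{proof}

\section{An expansion about $q=1$}\label{sec:expand}

Write $t=\bar t+t^\circ$. To separate the two summands, we replace each factor $y^{t_n}$ in the definition of the series $G$ by $y^{t^\circ_n}w^{\bar t_n}$, where $w$ is a new variable. The earlier series are recovered at $w=y$. Put
\[
R_n(x):=\frac{G_n(x)}{\bar G_n(x)},\qquad \Lambda_n(x):=\frac{\bar G_n(x)}{\bar G_{n+1}(qx)}.
\]
Both have constant term $1$. Moreover $\bar R_n=1$ and $\Lambda_{n+d}=\Lambda_n$, and \eqref{eq:G} becomes
\begin{equation}\label{eq:R}
\Lambda_n(x)R_n(x)=\sum_{0\le i<k_n}(xw^{\bar t_n})^i\,y^{t^\circ_n+\cdots+t^\circ_{n+(i-1)d}}\,R_{n+id+1}(qx).
\end{equation}

The coefficients $R_{n,\ell}$ and $\Lambda_{n,\ell}$ of $x^\ell$ are rational functions that are regular at $y=w=q=1$. To see this, use induction on $\ell\ge1$. Equation \eqref{eq:R} expresses
\[
\Lambda_{n,\ell}+R_{n,\ell}-q^\ell R_{n+1,\ell}
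\]
as a polynomial in $q$, $y^{\pm1}$, $w^{\pm1}$ and lower coefficients. Averaging by $f\mapsto\bar f$ isolates $\Lambda_{n,\ell}$. Next, the shift $S\colon(f_n)\mapsto(f_{n+1})$ fixes no nonzero sequence of period $dm$ with $\bar f=0$. So $1-q^\ell S$ is invertible at $q=1$ on the space of such sequences, which settles $R_{n,\ell}$.

We may thus substitute
\[
y=e^\epsilon,\qquad w=e^\theta,\qquad q=e^h,
\]
and regard $R_n=R_n(x;\epsilon,\theta,h)$ and $\Lambda_n$ as elements of $\bC[[x,\epsilon,\theta,h]]$. At $\epsilon=0$ the sequence $G_n$ has period $d$, so
\begin{equation}\label{eq:Gamma}
R_n=1+\epsilon\,\Gamma_n(x;\theta,h)+O(\epsilon^2),\qquad \bar\Gamma_n=0,\qquad \Gamma_n|_{x=0}=0.
\end{equation}
The coefficient of $\epsilon$ on the right of \eqref{eq:R} has average zero. It follows that
\begin{equation}\label{eq:Lambda}
\Lambda_n=\phi_n(xw^{\bar t_n})+O(\epsilon^2)
\end{equation}
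and
\begin{equation}\label{eq:linear}
\phi_n(xw^{\bar t_n})\Gamma_n(x)=\sum_{0\le i<k_n}(xw^{\bar t_n})^i\Big(\Gamma_{n+id+1}(qx)+\sum_{a=0}^{i-1}t^\circ_{n+ad}\Big).
\end{equation}

\begin{theorem}\label{th:expand}
If $t$ is tame, then the coefficient of each monomial $\epsilon^ah^b$ in the series $R_n(x;\epsilon,\epsilon,h)$ is a polynomial in $x$.
\end{theorem}

\begin{proof}
Take $N$ as in Theorem \ref{th:poly}, and set $\epsilon=\theta=Nh$. By \eqref{eq:Lambda},
\[
\frac{\bar p_n(x)}{\bar p_{n+1}(qx)}=\frac{\Lambda_n(x)}{\phi_n(xq^{N\bar t_n})}=1+O(h^2).
\]
Multiplying $d$ such relations gives $\bar p_n(x)/\bar p_n(q^dx)=1+O(h^2)$. Hence
\[
(1-q^{d\ell})\,[x^\ell]\log\bar p_n=O(h^2)\qquad(\ell\ge1),
\]
and so $\bar p_n=1+O(h)$. Being a polynomial in $x$, the series $\bar p_n$ is then a unit of $\bC[x][[h]]$. The polynomial $p_n=R_n\bar p_n$ also lies in this ring. Therefore
\[
R_n(x;Nh,Nh,h)\in\bC[x][[h]].
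\]
If $r_{ab}(x)$ is the coefficient in the statement, this says that $\sum_{a+b=j}N^ar_{ab}(x)$ is a polynomial for each $j$. Since infinitely many $N$ are available, inverting a Vandermonde matrix shows that each $r_{ab}$ is a polynomial.
\end{proof}

\section{Proofs of Theorems \ref{th:class} and \ref{th:bounded}}\label{sec:proof}

\subsection{A lemma on polynomials}

For $n\in\cP$, let $n^+$ be the next larger element of $\cP$. Fix a root of unity $\eta\ne1$, and put $\rho_n(x):=\phi_n(\eta x)/\phi_n(x)$. Let $W$ be the complex vector space of families $(\alpha_n,\beta_n)_{n\in\cP}$ of polynomials in $\bC[x]$ such that
\[
\alpha_n=\rho_n\beta_n,\qquad \beta_n-\alpha_{n^+}\in\bC,\qquad \alpha_{n+d}=\eta\alpha_n.
\]

\begin{lemma}\label{le:W}
Suppose that $W\ne0$. Then $\dim W=1$, and all polynomials in a nonzero family have degree $1$. Moreover, each $n\in\cP$ has exactly one of two types:
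\begin{enumerate}
\item[(I)] $k_n=\infty$ or $\eta^{k_n}=1$, in which case $\rho_n=(1-x)/(1-\eta x)$;
\item[(II)] $k_n=2$ and $\eta\ne-1$, in which case $\rho_n=(1+\eta x)/(1+x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $2\le k_n\le\infty$, we have $\rho_n(\infty)\ne0$ and
\begin{equation}\label{eq:rho}
\rho_n(x)=\rho_n(\infty)\Big(1+\frac{\eta^{-1}-1}{x}+O(x^{-2})\Big)\qquad(x\to\infty).
\end{equation}
So if $\alpha_n\ne0$, then $\alpha_n$ and $\beta_n$ have the same degree $e$, and $e\ge1$ because $\rho_n$ is not constant. Then $\alpha_{n^+}$ has degree $e$ as well. It follows that all members of a nonzero family have degree $e$.

Suppose that $e\ge2$, and let $\sigma_n:=[x^{e-1}]\alpha_n/[x^e]\alpha_n$. By \eqref{eq:rho}, $\sigma_n=\sigma_{n^+}+\eta^{-1}-1$ for all $n\in\cP$. This contradicts $\sigma_{n+d}=\sigma_n$, so $e=1$. The coefficient of $x$ in one fixed $\alpha_n$ is then an injective linear form on $W$, and $\dim W=1$.

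Finally, let $k_n<\infty$ and $\eta^{k_n}\ne1$. Then $\phi_n(x)$ and $\phi_n(\eta x)$ are coprime, so $\phi_n$ divides $\beta_n$. This forces $k_n=2$.
\end{proof}

\subsection{The tame weights}\label{sec:tame}

\begin{theorem}\label{th:tame}
If $(d,k)$ is reduced, then every tame weight satisfies \textup{(iii)}.
\end{theorem}

\begin{proof}
For $\eta^m=1$ and a sequence $f$ with period $dm$, put
\[
f^{(\eta)}_n:=\frac1m\sum_{a=0}^{m-1}\eta^{-a}f_{n+ad}.
\]
Then $f^{(\eta)}_{n+d}=\eta f^{(\eta)}_n$, and $t^\circ=\sum_{\eta\ne1}t^{(\eta)}$. Call $\eta\ne1$ \emph{active} if $t^{(\eta)}_n\ne0$ for some $n\in\cP$. If no $\eta$ is active, then $t=\bar t$ on $\cP$, and the first alternative in (iii) holds.

Otherwise fix an active $\eta$, and put
\[
u_n:=\frac{t_n^{(\eta)}}{\eta-1},\qquad \gamma_n:=\Gamma_n^{(\eta)},\qquad g_n(x):=\gamma_n(xw^{-\bar t_n}).
\]
Since $\sum_{a=0}^{i-1}t^{(\eta)}_{n+ad}=u_n(\eta^i-1)$, the $\eta$-component of \eqref{eq:linear} reads
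\[
\gamma_n(x)+u_n=\rho_n(xw^{\bar t_n})\big(\gamma_{n+1}(qx)+u_n\big).
\]
For $n\notin\cP$ this is just $\gamma_n(x)=\gamma_{n+1}(qx)$. Consequently, for $n\in\cP$,
\begin{equation}\label{eq:g}
g_n(x)+u_n=\rho_n(x)\Big(g_{n^+}\big(xe^{(n^+-n)h+(\bar t_{n^+}-\bar t_n)\theta}\big)+u_n\Big).
\end{equation}
Also $g_n(0)=0$ and $g_{n+d}=\eta g_n$. Below, $\partial_h$ and $\partial_\theta$ denote derivatives evaluated at $\theta=h=0$.

\smallskip
\emph{Step 1: the terms of order zero.} Let $g_n^0$ be the value of $g_n$ at $\theta=h=0$. It is a polynomial, by Theorem \ref{th:expand} applied to the coefficient of $\epsilon$. By \eqref{eq:g}, the family
\begin{equation}\label{eq:family}
(g_n^0+u_n,\ g_{n^+}^0+u_n)_{n\in\cP}
\end{equation}
belongs to $W$. It is nonzero because $\eta$ is active. Lemma \ref{le:W} gives $g_n^0=c_nx$ with $c_n\ne0$, and $\rho_n=(c_nx+u_n)/(c_{n^+}x+u_n)$. Thus
\begin{equation}\label{eq:c}
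(c_n,c_{n^+})=
\begin{cases}
(-u_n,\,-\eta u_n)&\text{if $n$ has type I},\\
(\eta u_n,\,u_n)&\text{if $n$ has type II}.
\end{cases}
\end{equation}

\smallskip
\emph{Step 2: the terms of order one.} Let $\partial=\partial_h$ and $\Delta_n=n^+-n$, or let $\partial=\partial_\theta$ and $\Delta_n=\bar t_{n^+}-\bar t_n$. In either case \eqref{eq:g} gives
\[
\partial g_n=\rho_n\,(\partial g_{n^+}+\Delta_nc_{n^+}x).
\]
Suppose that all $\partial g_n$ are polynomials. Then the family
\[
(x^{-1}\partial g_n,\ x^{-1}\partial g_{n^+}+\Delta_nc_{n^+})_{n\in\cP}
\]
lies in $W$, so it is $\kappa$ times \eqref{eq:family} for some $\kappa\in\bC$. Comparing the constants $\beta_n-\alpha_{n^+}$ of the two families, we get $\Delta_nc_{n^+}=\kappa(u_n-u_{n^+})$. By \eqref{eq:c}, this means that
\begin{equation}\label{eq:Delta}
\Delta_n=
\begin{cases}
(1-\eta^{-1})\kappa&\text{if $n$ and $n^+$ have the same type},\\
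2\kappa&\text{if $n$ has type II and $n^+$ has type I},\\
-2\eta^{-1}\kappa&\text{if $n$ has type I and $n^+$ has type II}.
\end{cases}
\end{equation}

\smallskip
\emph{Step 3: the derivative in $h$.} Each $\partial_hg_n$ is a polynomial, by Theorem \ref{th:expand} applied to the coefficient of $\epsilon h$. So \eqref{eq:Delta} holds with $\Delta_n=n^+-n>0$.

If both types occurred, then by periodicity both changes of type would occur. The numbers $2\kappa$ and $-2\eta^{-1}\kappa$ would be positive, so $\eta=-1$. But type II requires $\eta\ne-1$. Hence only one type occurs, and $n^+-n$ is constant. Since $(d,k)$ is reduced, $\cP=\bZ$ and the type is I.

Now \eqref{eq:c} gives $u_{n+1}=\eta u_n$. Comparing this with $u_{n+d}=\eta u_n$, we conclude that
\begin{equation}\label{eq:eta}
t_n^{(\eta)}=\eta^nt_0^{(\eta)},\qquad \eta^{d-1}=1,\qquad \eta^{k_n}=1\quad\text{whenever }k_n<\infty.
\end{equation}

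\smallskip
\emph{Step 4: the derivative in $\theta$.} Since \eqref{eq:eta} holds for every active $\eta$, and $\cP=\bZ$, the weight $t^\circ$ has a period dividing $d-1$ and every finite $k_n$. It remains to show that $\bar t$ is constant.

By Theorem \ref{th:sum} and Lemma \ref{le:WZ}, the weight $t^\circ$ is itself tame. Its averages are zero, so it satisfies \eqref{eq:norm}. Theorem \ref{th:expand}, applied to $t^\circ$, shows that $R_n(x;\epsilon,0,h)$ has polynomial coefficients. By \eqref{eq:Gamma},
\[
R_n(x;\epsilon,\epsilon,0)-R_n(x;\epsilon,0,0)=\epsilon^2\,\partial_\theta\Gamma_n+O(\epsilon^3).
\]
Thus $\partial_\theta\Gamma_n$ is a polynomial, and so is $\partial_\theta g_n=\partial_\theta\gamma_n-\bar t_nc_nx$. We may therefore use \eqref{eq:Delta} with $\Delta_n=\bar t_{n+1}-\bar t_n$. All $n$ have type I, so this difference is independent of $n$. As $\bar t$ is periodic, the difference is zero, and the second alternative in (iii) holds.
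\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{th:class}]
Assume (iii). Under the first alternative we may set $t_n=0$ for $n\notin\cP$ without changing $F_s$, and take $m=d$ and $\delta=0$. Under the second we take for $m$ the given period, and $\delta=1$. In both cases Theorem \ref{th:sum}, with $x_n=xy^{t_n}$, expresses $F_s$ as a strict Andrews--Gordon type series. So (iii) implies (i). Lemma \ref{le:WZ} shows that (i) implies (ii). Finally, (ii) makes $t$ tame, and Theorem \ref{th:tame} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
For any weight and any $n\ge1$, sorting partitions by their smallest parts gives
\[
F_n=
\begin{cases}
F_{n+1}+xy^{t_n}q^nF_{n+d}&\text{if }k_n=\infty,\\[4pt]
\displaystyle\sum_{i=0}^{k_n-1}\Big(\prod_{a=0}^{i-1}xy^{t_{n+ad}}q^{n+ad}\Big)F_{n+id+1}&\text{if }k_n<\infty.
\end{cases}
\]
Suppose that $t$ agrees with a periodic weight $\hat t$ at all large $n\in\cP$. Iterating these relations writes $F_s$ as a finite $\bK[x]$-linear combination of the series $\hat F_n$ attached to $\hat t$. If $\hat t$ satisfies (iii), then each $\hat F_n$ is a strict Andrews--Gordon type series. This proves one direction.

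Conversely, let $F_s$ be a linear combination as in the statement. Strict series lie in $\bK[[x]]$, so
\[
[x]F_s=\sum_{n\in\cP,\ n\ge s}y^{t_n}q^n
\]
belongs to $\bC(y,q)$. Since $t$ is bounded, this is a Laurent polynomial in $y$, and each of its coefficients is rational in $q$. A rational power series with coefficients in $\{0,1\}$ has eventually periodic coefficients. Hence $t$ agrees with some periodic weight $\hat t$ at all large $n\in\cP$. By the first paragraph and Lemma \ref{le:WZ}, $\hat t$ is tame. Theorem \ref{th:tame} now shows that $\hat t$ satisfies (iii).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The two known trivariate series for Schur's partitions correspond to the two alternatives in (iii). The modulus $3$ is the minimal difference. The modulus $2$ divides both $3-1$ and the length of the forbidden run. By Theorem \ref{th:class}, there is no third possibility. Nor can the two be combined, since a weight of least period $6$ fails (iii).

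Two questions are left open. Theorem \ref{th:bounded} uses strictness to obtain eventual periodicity, and we do not know whether an equation \eqref{eq:qdiff} alone forces a bounded weight to be eventually periodic on $\cP$. Also, \eqref{eq:sum} has alternating signs when $J$ is nonempty. In view of Kur\c{s}ung\"oz's series \cite{Kur}, one may ask which cases of Theorem \ref{th:sum} admit a series with positive terms.

\begin{thebibliography}{99}

\bibitem{Abr}
S. A. Abramov, Rational solutions of linear difference and $q$-difference equations with polynomial coefficients, \textit{Program. Comput. Software} \textbf{21} (1995), 273--278.

\bibitem{Ala}
Y. Alamoudi, A bijective proof of Andrews' refinement of the Alladi--Schur theorem, arXiv:2410.15630.

\bibitem{AA}
Y. Alamoudi and K. Alladi, Some $q$-hypergeometric identities associated with partition theorems of Lebesgue, Schur and Capparelli, arXiv:2502.04712.

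\bibitem{AG}
K. Alladi and B. Gordon, Schur's partition theorem, companions, refinements and generalizations, \textit{Trans. Amer. Math. Soc.} \textbf{347} (1995), 1591--1608.

\bibitem{And}
G. E. Andrews, A refinement of the Alladi--Schur theorem, in: \textit{Lattice Path Combinatorics and Applications}, Springer, Cham, 2019, 71--77.

\bibitem{ABM}
G. E. Andrews, K. Bringmann and K. Mahlburg, Double series representations for Schur's partition function and related identities, \textit{J. Combin. Theory Ser. A} \textbf{132} (2015), 102--119.

\bibitem{ACL}
G. E. Andrews, S. Chern and Z. Li, Linked partition ideals and the Alladi--Schur theorem, \textit{J. Combin. Theory Ser. A} \textbf{189} (2022), 105614; arXiv:2110.13247.

\bibitem{BMN}
K. Bringmann, K. Mahlburg and K. Nataraj, Distinct parts partitions without sequences, arXiv:1501.02305.

\bibitem{Che}
S. Chern, Linked partition ideals and Andrews--Gordon type series for Alladi and Gordon's extension of Schur's identity, \textit{Rocky Mountain J. Math.} \textbf{52} (2022).

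\bibitem{DHR}
T. Dreyfus, C. Hardouin and J. Roques, Functional relations of solutions of $q$-difference equations, arXiv:1603.06771.

\bibitem{Gle}
W. Glei{\ss}berg, \"Uber einen Satz von Herrn I. Schur, \textit{Math. Z.} \textbf{28} (1928), 372--382.

\bibitem{Kur}
K. Kur\c{s}ung\"oz, Andrews--Gordon type series for Schur's partition identity, \textit{Discrete Math.} \textbf{344} (2021); arXiv:1812.10039.

\bibitem{OW}
A. Ovchinnikov and M. Wibmer, $\sigma$-Galois theory of linear difference equations, arXiv:1304.2649.

\bibitem{Sch}
I. Schur, Zur additiven Zahlentheorie, \textit{S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1926), 488--495.

\bibitem{WZ}
H. S. Wilf and D. Zeilberger, An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities, \textit{Invent. Math.} \textbf{108} (1992), 575--633.

\end{thebibliography}

\end{document}
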